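# Integer Exponents for the Degree Growth of Linearizable Birational Mappings

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $f$ be a birational self-map of a complex projective variety of dimension $d$, and suppose that its dynamical degree
$$\delta(f)=\lim_{n\to\infty}(\deg f^n)^{1/n}$$
is equal to 1. This condition is widely used as a test of integrability (see [BV]). What remains to be found is the rate at which $\deg f^n$ grows. For $d=2$, Diller and Favre [DF] showed that it is bounded, linear or quadratic.

Their proof passes to a model on which pull-back commutes with iteration. Bedford and Kim [BK] constructed such models for families of maps in higher dimension. When this can be done, the degrees satisfy a linear recursion, and the exponent of growth is an integer. It cannot always be done [BDJK], but the exponent is still conjectured to be an integer ([S, Conjecture 2]; see also [U]).

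In this paper we prove the conjecture for linearizable maps in every dimension, and we identify the integer. We call $f$ *linearizable* if it can be solved by a finite cascade of linear equations. This means that there is a tower of invariant fibrations
$$X=X_m\dashrightarrow X_{m-1}\dashrightarrow\cdots\dashrightarrow X_0=\{\text{point}\}$$
such that, at each stage, the fibers can be embedded birationally in projective space so that $f$ acts on them by matrices of rational functions on the base. The *depth* of $f$ is the smallest possible $m$. Every triangular (de Jonquières) map
$$f(x)=(f_1(x_1),\,f_2(x_1,x_2),\,\dots,\,f_d(x_1,\dots,x_d))$$
is linearizable. Our main result, Theorem 5.2, states that if $f$ is linearizable of depth $m$, then
$$c\,n^{m-1}\ \le\ \max_{1\le i\le n}\deg f^i\ \le\ C\,n^{m-1}\qquad(n\ge1)\tag{0.1}$$
for some $c,C>0$. The theorem also gives the growth of $\deg(\phi\circ f^n)$ for each rational function $\phi$.

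The upper bound in (0.1) is elementary. The lower bound says that cancellation can never produce a rate such as $\sqrt n$, $n\log n$ or $n^{3/2}$, and that any loss in the rate comes from a shorter cascade. Thus the degrees count the linear equations needed to solve the map. For $m=2$, this confirms, within the linearizable class, the connection between linear growth and linear equations observed in [RGLO].

For general maps, Hu [H] has recently proved a polynomial upper bound. The lower bounds of Urech [U] and of Cantat and Xie [CX] are below linear. Exact rates have been found for monomial maps [Li], for particular examples [D], and for $q$-holonomic sequences [G]. We know of no earlier proof that the exponent is an integer even for triangular maps of $\mathbf C^3$. Towers of a similar kind were studied by Chatzidakis and Hrushovski [CH]. We borrow the approximation of nef classes by multiplier ideals from the work of Demailly and of Boucksom, Favre and Jonsson (see [BFJ]).

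The result has two limits. It does not cover maps with $\delta(f)=1$ whose solution requires translations on abelian varieties or discrete Painlevé equations. Also, the lower bound in (0.1) concerns the running maximum, and we do not prove it for each individual iterate.

The paper is organized as follows. In §1 we define the canonical tower of $f$ and prove the upper bound. In §2 we attach a number, the drift, to an invariant linear system and relate it to singular orbits of divisors. In §3 we use rational curves to show that systems of bounded drift have bounded dimension. In §4 we replace a slowly growing nef class by an invariant system, which gives the lower bound for two consecutive stages. The general case is deduced in §5, and §6 contains examples.

## §1. Degrees and Linear Extensions

All fields have characteristic zero. Let $K/k$ be finitely generated of transcendence degree $e\ge1$, with $k$ algebraically closed in $K$. A *model* is a normal projective $k$-variety with function field $K$. A *class* is the numerical class of a $\mathbf Q$-Cartier divisor on some model, identified with its pull-backs to higher models. We write $D\le D'$ if $D'-D$ is pseudo-effective. We fix a big nef class $L$ and set $\deg_{K/k}D=D\cdot L^{e-1}$.

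Siu's inequality [La, 2.2.15] says that for nef $D$,
$$D\ \le\ e\,\frac{D\cdot L^{e-1}}{L^e}\,L.\tag{1.1}$$
Hence changing $L$ changes the degrees of nef classes by a bounded factor. If $k'$ is an intermediate field, algebraically closed in $K$, then classes of $k'/k$ pull back to $K/k$. Classes of $K/k$ restrict to the generic fiber $K/k'$, and this defines $\deg_{K/k'}$.

**Lemma 1.1.** *Let $H$ be a big nef class of $k'/k$, where $k'/k$ has transcendence degree $b\ge1$. For nef $D$, the numbers $\deg_{K/k}D$ and $D\cdot H^{b-1}L^{e-b}$ agree up to a bounded factor.*

*Proof.* Put $a_s=D\cdot H^sL^{e-1-s}$. By (1.1), $a_{s+1}\le Ca_s$. For $s\le b-2$, the form $(\alpha,\beta)=\alpha\cdot\beta\cdot H^sL^{e-2-s}$ has $(H,H)>0$. The Hodge index theorem gives $(D,L)(H,H)\le2(D,H)(L,H)$, so $a_s\le Ca_{s+1}$. QED

In particular, a nef class of $k'/k$ has comparable degrees in $k'$ and in $K$.

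Let $y$ be a nonzero vector or matrix with entries in $K$. We write $M(y)$ for the pull-back of the hyperplane class under the map with homogeneous coordinates $y$. This class is nef and is unchanged by multiplying $y$ by an element of $K^*$. It depends only on the $k$-span $V$ of the entries, so we also write $M(V)$. It increases with $V$, and $M(Ay)\le M(A)+M(y)$. If $\gamma$ is a product of $e-1$ classes on a model $X$, then
$$M(y)\cdot\gamma=-\sum_{E}(E\cdot\gamma)\min_a\operatorname{ord}_E(y_a),\tag{1.2}$$
where $E$ runs over the prime divisors of $X$.

Now let $\sigma$ be an automorphism of $K$ with $\sigma k=k$. We do not require it to fix $k$ pointwise (compare the twisted maps of [AX]). It acts on models, valuations and classes, it preserves intersection numbers, and $\sigma M(y)=M(\sigma y)$. In the situation of §0 we have $k=\mathbf C$, $\sigma=f^*$ and $\deg f^n=\deg\sigma^nL$.

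A *system* over $k$ is a nonzero finite-dimensional $k$-subspace $W\subset K$ such that $\sigma W=\phi W$ for some $\phi\in K^*$. We write $k(W)$ for the field generated over $k$ by ratios of elements of $W$, and we call such an extension *linear*. The span $WW'$ of the products of two systems is again a system. If $w$ is a basis of $W$, written as a column, then $\sigma^nw$ is proportional to $A_nw$ for a matrix $A_n$ over $k$, and we may take
$$A_n=\sigma^{n-1}(A_1)\cdots\sigma(A_1)A_1\qquad(n\ge1).\tag{1.3}$$

**Lemma 1.2.** *There is a largest linear extension of $k$ in $K$. It is algebraically closed in $K$, and it is unchanged when $\sigma$ is replaced by a positive power. It has a model preserved by $\sigma$, carrying a very ample divisor $H$ with $\sigma H\sim H$.*

*Proof.* Subextensions of $K/k$ are finitely generated, and $k(WW')$ is the compositum of $k(W)$ and $k(W')$. So there is a largest linear extension $k(W)$.

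Let $B$ be the normalization of the image of the map defined by $W$ in the algebraic closure of $k(W)$ inside $K$. Then $\sigma$ preserves $B$ and the ample line bundle pulled back from projective space. The sections of a very ample power form a system which generates the function field of $B$. By maximality this field is $k(W)$.

Finally, if $W$ is a system for $\sigma^q$, then $W\cdot\sigma W\cdots\sigma^{q-1}W$ is a system for $\sigma$. QED

The *canonical tower* of $f$ is defined by taking $K_0=\mathbf C$ and letting $K_j$ be the largest linear extension of $K_{j-1}$ in $\mathbf C(X)$. By induction, the $j$th field in any chain of linear extensions starting at $\mathbf C$ lies in $K_j$. Thus $f$ is linearizable exactly when some $K_m$ equals $\mathbf C(X)$, and the least such $m$ is its depth. In particular $m\le d$.

**Proposition 1.3.** *Let $k=K_0\subset\cdots\subset K_j$ be a chain of linear extensions, each field being algebraically closed in the next. For each nef class $D$ of $K_j/k$, we have $\deg\sigma^nD=O(|n|^{j-1})$ as $n\to\pm\infty$.*

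*Proof.* By (1.1) it suffices to treat one big nef class. If $j=1$, there is an invariant one. Otherwise, let $w$ be a basis of a system generating $K_j$ over $K_{j-1}$, and let $H$ be a big nef class of $K_{j-1}/k$. Then $L=M(w)+H$ is big, and (1.3) gives
$$\sigma^nL\le M(w)+\sigma^nH+\sum_{0\le i<n}\sigma^iM(A_1).$$
Apply the inductive hypothesis to $H$ and $M(A_1)$. For $n<0$, use $\sigma^{-1}$. QED

## §2. Singular Orbits and Drift

In §§2–4 we consider two consecutive stages of a tower. We fix $\sigma$-stable fields $k\subset K\subsetneq K'$, with $K'/k$ finitely generated and $k$ algebraically closed in $K'$, and we assume
$$K'/K\text{ is linear, and }K\text{ is the largest linear extension of }k\text{ in }K'.\tag{2.1}$$
Let $B$ and $H$ be given for $K/k$ by Lemma 1.2. Then $b=\dim B\ge1$. Unless we say otherwise, "system" will mean a system over $K$ in $K'$.

A *place* $v$ is a prime divisor of $B$, identified with its valuation. The map $\sigma$ permutes the places and preserves $\deg v=v\cdot H^{b-1}$. The *height* of a nonzero matrix over $K$ is
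$$h(A)=M(A)\cdot H^{b-1}=-\sum_v\deg v\,\min_{i,j}v(A_{ij}).$$
We have $h(\sigma A)=h(A)$ and $h(AA')\le h(A)+h(A')$. Passing to a nonzero submatrix does not increase the height. If $A$ is invertible of size $\rho$, then $h(A^{-1})\le\rho\,h(A)$.

We will need a form of Gauss's lemma. Let $\pi:X\to B$ be a model of a field between $K$ and $K'$, of relative dimension $r\ge1$, and let $L$ be very ample on $X$. Put $\gamma=L^rH^{b-1}$, and let $\kappa$ be the degree of $L^r$ on the generic fiber.

**Lemma 2.1.** *Let $y$ be a column of functions on $X$ which are linearly independent over $K$.*

*(a) For all but finitely many $v$, exactly one prime divisor $\xi_v$ of $X$ maps onto $v$. It satisfies $\xi_v\cdot\gamma=\kappa\deg v$, and $\operatorname{ord}_{\xi_v}(\sum u_ay_a)=\min v(u_a)$ for $u_a\in K$.*

*(b) There is a constant $C_y$ with the following property. If $U$ is a matrix over $K$ such that $Uy$ and $y$ have the same minimal order along every prime divisor dominating $B$, then $\kappa\,h(U)\le M(Uy)\cdot\gamma+C_y$.*

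*Proof.* Over a dense open subset of $B$, the fibers of $\pi$ are geometrically integral and the $y_a$ restrict to independent functions on them. This gives (a).

For (b) we apply (1.2). The divisors dominating $B$ contribute a constant. Those whose image has codimension at least two contribute zero.

Suppose that $E$ maps onto $v$ with multiplicity $e_E$. Then $\operatorname{ord}_E$ extends to the function field of the base change of $X$ to the completion $\hat K_v$, so it defines a norm on the $\hat K_v$-span of $y$. All norms on this space are equivalent. Hence
$$\operatorname{ord}_E\Big(\sum u_ay_a\Big)\le e_E\min v(u_a)+c_E,$$
where $c_E=0$ for all but finitely many $E$, by (a). Now sum over $E$, using $\sum_{E\to v}e_E\,E\cdot\gamma=\kappa\deg v$. QED

Let $W$ be a system with basis $w$ and matrices $A_n$. Since $A_n^{-1}$ is proportional to $\sigma^n(A_{-n})$, we have $h(A_n^{-1})=h(A_{-n})$. By subadditivity we may define the *drift*
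$$\eta(W)=\lim_{n\to\infty}\frac{h(A_n)+h(A_{-n})}n=\inf_{n\ge1}\frac{h(A_n)+h(A_{-n})}n.\tag{2.2}$$
It does not depend on the basis.

Let $\tau=\phi^{-1}\sigma$, a semilinear bijection of $W$. Let $\Lambda_v$ be the lattice spanned by $w$ over the local ring of $v$. For all but finitely many $v$ we have $\tau\Lambda_v=\Lambda_{\sigma v}$. We distinguish two kinds of orbits of places.

Suppose first that the orbit of $v$ is infinite. Then the lattices $\tau^{-n}\Lambda_{\sigma^nv}$ and $\tau^n\Lambda_{\sigma^{-n}v}$ are independent of $n$ for large $n$. We call the orbit *singular* if these two lattices are not homothetic.

Suppose next that $v$ has period $q$. The slope decomposition for difference modules over a complete discretely valued field [Ke, §14.4] gives
$$W\otimes\hat K_v=\bigoplus_sW_s,$$
where $\tau^{qn}$ shifts valuations on $W_s$ by $ns+O(1)$. We have $s\dim W_s\in\mathbf Z$, and the decomposition is compatible with morphisms and tensor products. We call the orbit *singular* if at least two slopes $s$ occur. Each of the $q$ places in the orbit contributes at least $n(s_{\max}-s_{\min})+O(1)$ to $h(A_{qn})+h(A_{qn}^{-1})$. Therefore
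$$s_{\max}-s_{\min}\le\eta(W).\tag{2.3}$$

**Lemma 2.2.** *If $K(W)\ne K$, then $W$ has a singular orbit.*

*Proof.* Suppose that it has none. Let $\rho=\dim W$, and let $\tau$ act on
$$Q=\operatorname{Sym}^\rho W\otimes(\det W)^{-1}.$$
Homothetic lattices in $W$ induce the same lattice in $Q$. So along each infinite orbit, the lattices induced by the $\Lambda_v$ become $\tau$-invariant after finitely many changes. At a periodic place, $Q$ has only the slope 0, and hence has an invariant lattice. Only finitely many orbits need to be modified. We obtain a coherent reflexive sheaf $\mathcal Q$ on $B$, with generic fiber $Q$, which is preserved by $\tau$.

For large $p$, the finite-dimensional $k$-space $H^0(B,\mathcal Q(pH))$ spans $Q$ over $K$. Since $\sigma H\sim H$, it is preserved by $\tau$ up to a scalar factor. Trivialize $\det W$ and map this space to $W^\rho\subset K'$. The image $S$ is a system over $k$, and $S\cdot H^0(B,H)$ generates $K(W)$ over $k$. By (2.1), $K(W)=K$. QED

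## §3. Systems of Bounded Drift

For a system $W$, let $F_W$ be a smooth model of $K(W)/K$ on which $W$ defines a morphism. The $W$-*degree* of a curve is its intersection number with $M(W)$. Covering families of curves are taken over $\bar K$.

**Lemma 3.1.** *There is a constant $C$ such that, for every system $W$ with $K(W)\ne K$, the variety $F_W$ is covered by rational curves of $W$-degree at most $C(\eta(W)+1)$.*

*Proof.* By Lemma 2.2 there is a singular orbit.

*Periodic orbit.* Fix a system $W_0$ generating $K'$, and put $q_0=(\dim W_0)!$. We claim that the differences of the slopes of $W$ lie in $q_0^{-1}\mathbf Z$.

We have $W\subset\psi W_0^p$ for some $\psi$ and $p$. Let $a=\psi u$ and $a'=\psi u'$ be nonzero elements of $W\otimes\hat K_v$ of pure slopes $s$ and $s'$. Then $au'=a'u$ in the integral domain $K'\otimes_K\hat K_v$. Comparing the components of lowest slope shows that $s-s'$ is a difference of two slopes of $W_0^p$. This proves the claim.

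The slopes grade the ring $\bigoplus_pW^p\otimes\hat K_v$. They therefore define a nontrivial action of $\mathbf G_m$ on the image of $F_W$ in projective space, with weights $q_0(s-s_{\min})$. By (2.3), its orbits have degree at most $q_0\eta(W)$. The existence of a covering family of given degree is unaffected by extension of the algebraically closed ground field, so this case is proved.

*Infinite orbit.* Let $\pi:X\to B$ be a smooth model of $K(W)/k$ on which $w$ defines a morphism. We use the notation of Lemma 2.1, with $y=w$. Consider the birational map from $X$ to the model $\sigma^nX$.

There are $n-O(1)$ places $v$ in the singular orbit such that $v$ lies far along its positive end and $\sigma^{-n}v$ lies far along its negative end. For such $v$, the divisors $\xi_v$ and $\sigma^n\xi_{\sigma^{-n}v}$ induce non-homothetic lattices on $W$, so their valuations differ. The second is the only divisor of $\sigma^nX$ over $v$. Hence $\xi_v$ is contracted.

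Extend the ground field to an uncountable algebraically closed field. Let $\Gamma\subset X$ be a general complete intersection curve of class $\gamma$, and let $\Gamma_n$ be its image in $\sigma^nX$. Write $\omega$ for canonical divisors. Every contracted divisor occurs in the ramification divisor, so
$$-\omega_{\sigma^nX}\cdot\Gamma_n\ge\kappa n-O(1).$$
Choose an integer $a>2\dim X\,\eta(W)+1$, and put $N=M(w)+aH$. Then
$$\sigma^nN\cdot\Gamma_n\le\kappa\,h(A_n)+O(1).$$

The theorem of Miyaoka and Mori [MM] gives, through every point of $\Gamma_n$, a rational curve $R$ such that
$$\sigma^nN\cdot R\le2\dim X\,\frac{\sigma^nN\cdot\Gamma_n}{-\omega_{\sigma^nX}\cdot\Gamma_n}.$$
For large $n$, the right side is at most $2\dim X\,\eta(W)+1$. Transporting back by $\sigma^{-n}$, we find that $X$ is covered by rational curves whose $N$-degree has this bound. By the choice of $a$, they have $H$-degree zero. Thus they lie in fibers of $\pi$, and they give the required family on $F_W$. QED

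Next we describe how a system descends to a subfield. Let $I$ be a $\sigma$-stable field between $K$ and $K'$, and let $\rho$ be the dimension over $I$ of the span $IW\subset K'$. Choose an $I$-basis $w_1,\dots,w_\rho\in W$ of $IW$, and use it to identify $\bigwedge_I^\rho(IW)$ with $I$. Let $W'\subset I$ be the image of $\bigwedge_K^\rho W$.

Then $W'$ is a system. Up to scalars, its matrices are quotient blocks of the matrices $\bigwedge^\rho A_n$. By Cramer's rule, $W\subset\sum_iW'w_i$. Hence
$$\eta(W')\le\rho\,\eta(W),\qquad\dim W\le\rho\dim W'.\tag{3.1}$$

**Theorem 3.2.** *For every $\eta_0$, the systems $W$ with $\eta(W)\le\eta_0$ have bounded dimension.*

*Proof.* We use induction on $r=\dim F_W$, for all $\eta_0$ at once. If $r=0$, then $\dim W=1$. Otherwise put $a=C(\eta_0+1)$, and consider all covering families of rational curves on $F_W$ of $W$-degree at most $a$. Let $I\subset K(W)$ consist of the functions which are constant on the general member of each family.

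The collection of families is preserved by $\sigma$ and by the Galois group of $\bar K/K$. Thus $I$ is $\sigma$-stable, and it defines their rational quotient. By Lemma 3.1, $I/K$ has transcendence degree less than $r$.

Let $Y$ be a smooth model of the geometric generic fiber of this quotient. We use the standard theory of rational quotients [K1, IV.4 and II.7]: two general points of $Y$ are joined by a chain of at most $2^r$ free members of the families, and such chains can be smoothed. Hence a general point $x$ is joined to the general point of $Y$ by an irreducible curve of $W$-degree at most $2^ra$.

A section of $M(W)|_Y$ vanishing at $x$ to order greater than $2^ra$ must therefore be zero. It follows that
$$\rho=\dim_I(IW)\le(2^ra+1)^r.$$
By (3.1), the system $W'\subset I$ has bounded drift. By induction it has bounded dimension, and then so does $W$. QED

**Lemma 3.3.** *There is a smooth model $F$ of $K'/K$ which is preserved by $\sigma$. The group $\operatorname{Pic}F$ is a lattice on which a power of $\sigma$ acts trivially.*

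*Proof.* Apply functorial resolution [K2, Chapter 3] to the model of Lemma 1.2. This gives $F$, together with an invariant ample class.

Let $I\subset K'$ be the function field of the base of the maximal rationally connected fibration of $F$. It is $\sigma$-stable. Choose $W=W_0^p$ so large that a set of generators of $I$ consists of ratios of elements of $W$.

The elements of $W'$ are the Plücker coordinates of the kernel of $W\otimes_KI\to K'$. So this kernel is defined over $K(W')$. If $u,u'\in W$ and $u/u'\in I$, it follows that $u/u'\in K(W')$. Thus $I=K(W')$.

If $I\ne K$, then Lemma 3.1 shows that the base of the fibration is uniruled, contrary to [GHS]. Hence $F$ is geometrically rationally connected, and $\operatorname{Pic}F$ is a lattice of numerical classes. By the Hodge index theorem, an automorphism preserving an ample class and the intersection numbers has finite order on this lattice. QED

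## §4. Regularization of Nef Classes

We now prove the lower bound for two consecutive stages. The constant is uniform over all nef classes, and this is what will allow an induction.

**Theorem 4.1.** *Assume (2.1). There is $c>0$ such that, for all large $N$ and every nef class $D$ of $K'/k$,*
$$\max_{|i|\le N}\deg_{K'/k}\sigma^iD\ \ge\ cN\deg_{K'/K}D.$$

We begin with some preparation. By Lemmas 1.2 and 3.3, we may replace $\sigma$ by a power and assume that it acts trivially on $\operatorname{Pic}F$. Let $\pi:X\to B$ be a smooth model of $K'/k$ with generic fiber $F$. Put $e=\dim X$ and $r=\dim F$. We measure degrees with a very ample divisor $L$ on $X$ and its restriction $P$ to $F$. Then $\deg_{K'/K}$ is $\sigma$-invariant.

Let $D$ be a nef class on a smooth model $\mu:Y\to X$, where the exceptional divisor of $\mu$ has simple normal crossings. Put $D_X=\mu_*D$. By the negativity lemma,
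$$\mu^*D_X-D\equiv Z(D),$$
where $Z(D)$ is effective, exceptional, and additive in $D$. Define the multiplier ideal
$$\mathcal I(D)=\mu_*\mathcal O_Y(\omega_{Y/X}-\lfloor Z(D)\rfloor).$$
It is independent of $Y$ and trivial in codimension one. It becomes smaller when a nef class is added to $D$. Its restriction to $F$ is the ideal obtained by the same construction on $F$, and on $F$ the construction commutes with $\sigma$.

The Kawamata–Viehweg theorem, in its absolute and relative forms [La, Chapter 9], gives the following statement and its analogue on $F$.

**(V)** *If $G$ is a divisor and $G-D_X$ is ample, then $\mathcal O(\omega_X+G)\otimes\mathcal I(D)$ has no higher cohomology and no higher direct images under $\pi$.*

*Proof of Theorem 4.1.* Suppose that the theorem is false. Then, for infinitely many $N$, there is a nef class $D$ such that
$$\deg_{K'/K}D=1,\qquad\max_{|i|\le N}\deg_{K'/k}\sigma^iD\le\epsilon_NN,\qquad\epsilon_N\to0.\tag{4.1}$$
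Fix a positive integer $t$. Constants denoted by $C$ will be independent of $t$ and $N$, and constants $C_t$ may depend on $t$. For large $N$, we will construct a system of dimension at least $t$ and drift at most $C$. For large $t$, this contradicts Theorem 3.2.

*Step 1: An invariant ideal.* The pseudo-effective classes on $F$ of degree at most $5t$ form a bounded set. By (V) and Castelnuovo–Mumford regularity, there is an integer $p=p(t)$ such that $\mathcal I(D')|_F\otimes\mathcal O(pP)$ is globally generated whenever $D'$ is nef and $\deg_{K'/K}D'\le5t$. Choose $J>h^0(F,pP)$, and put
$$D_l=\frac tJ\sum_{|i|\le l}\sigma^iD,\qquad J\le l\le2J.$$
These classes have degrees between $2t$ and $5t$ on $F$.

The ideals $\mathcal I_l=\mathcal I(D_l)|_F$ decrease with $l$, and each is determined by its space of sections in $H^0(F,pP)$. So $\mathcal I_l=\mathcal I_{l+1}$ for some $l<2J$. The classes $D_{l+1}-\sigma^{\pm1}D_l$ are nef, and therefore
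$$\mathcal I_l=\mathcal I_{l+1}\subset\sigma^{\pm1}\mathcal I_l.$$
Thus $\mathcal I_l$ is invariant. We write $D'=D_l$ and $\mathcal I=\mathcal I(D')$.

*Step 2: A large system.* Choose an integral divisor $G$ such that $G-D'_X$ is ample and lies in a bounded set independent of $t$ and $N$. This can be done by rounding $D'_X+CL$ to a lattice point. Put
$$T=\omega_X+G+eL+bH,$$
$$V=H^0(X,\mathcal O(T)\otimes\mathcal I),\qquad W=H^0(F,\mathcal O(T)\otimes\mathcal I).$$
We regard both spaces as subspaces of $K'$. Since $\sigma$ preserves $\mathcal I|_F$ and the line bundle $\mathcal O(T)|_F$, the space $W$ is a system.

By (V), the sheaf $\pi_*(\mathcal O(T)\otimes\mathcal I)$ is 0-regular with respect to $H$, and so it is globally generated. Hence $V$ spans $W$ over $K$.

Likewise, $(\mathcal O(T)\otimes\mathcal I)|_F$ is 0-regular with respect to $P$. This has two consequences. First, $W$ generates $\mathcal O(T)|_F$ in codimension one. Second, $W$ maps onto $H^0(\Gamma,T)$, where $\Gamma\subset F$ is the intersection of $r-1$ general members of $|P|$. Indeed, such a curve misses the zeros of $\mathcal I$. We have
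$$T|_\Gamma=\omega_\Gamma+G|_\Gamma+(e-r+1)P|_\Gamma,$$
so Riemann–Roch gives
$$\dim W\ge G\cdot\Gamma\ge2t.\tag{4.2}$$

*Step 3: The degrees of $V$.* Fix $i$ and put $L_i=\sigma^{-i}L$. Take $\mu:Y\to X$ as above, so that $Y$ also dominates $\sigma^{-i}X$ and carries $M(V)$. The members of $V$ vanish along $\lfloor Z(D')\rfloor-\omega_{Y/X}$. Every exceptional divisor has coefficient at least 1 in $\omega_{Y/X}$. Consequently,
$$M(V)\le\mu^*T-Z(D')+2\omega_{Y/X}\le D'+CL+2\omega_{Y/X}.$$

We intersect with $L_i^{e-1}$. The projection formula on $\sigma^{-i}X$ gives $\omega_Y\cdot L_i^{e-1}=\omega_X\cdot L^{e-1}$. Since $-\omega_X\le CL$, it follows that
$$\omega_{Y/X}\cdot L_i^{e-1}\le C+C\deg\sigma^iL.$$
By Proposition 1.3, $\deg\sigma^iL\le C(1+|i|)$. Together with (4.1), this gives
$$\deg\sigma^iM(V)\le5t\epsilon_NN+C(1+|i|),\qquad|i|\le N-2J.\tag{4.3}$$

*Step 4: The drift of $W$.* For fixed $t$, there are only finitely many possible classes $T|_F$ in the lattice $\operatorname{Pic}F$. Changing $T$ by a linear equivalence, we may suppose that $T|_F$ belongs to a fixed finite set of divisors. For each of them, fix a basis $y$ of $H^0(F,T)$. In particular $\dim W\le C_t$.

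Choose a basis $w$ of $W$ from $V$, and write $w=Uy$. The vector $\sigma^iw$ is proportional to $A_iUy$, whose entries again span $W$. By the first consequence of regularity in Step 2, Lemma 2.1(b) applies. With (4.3), it gives
$$h(A_iU)\le C|i|+C_t(\epsilon_NN+1),\qquad|i|\le N-2J.$$
Let $U_0$ be an invertible maximal submatrix of $U$. Then $A_i=(A_iU_0)U_0^{-1}$, so
$$h(A_i)\le h(A_iU)+(\dim W)\,h(U)\le C|i|+C_t(\epsilon_NN+1).$$
Take $i=\pm(N-2J)$ and use the infimum in (2.2). For large $N$, we obtain $\eta(W)\le C$ with $C$ independent of $t$. Together with (4.2), this is the required contradiction. QED

## §5. Degrees of the Iterates

Let $f$ be any birational self-map of a complex projective variety, with canonical tower $\mathbf C=K_0\subset K_1\subset\cdots$. A degree without a subscript is taken over $\mathbf C$.

**Theorem 5.1.** *Suppose that $K_j\ne K_{j-1}$. There is $c>0$ such that, for all large $N$ and every nef class $D$ of $K_j/\mathbf C$,*
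$$\max_{|i|\le N}\deg\sigma^iD\ \ge\ cN^{j-1}\deg_{K_j/K_{j-1}}D.$$

*Proof.* The case $j=1$ is immediate. Assume the result for $j$, and let $D$ be a nef class of $K_{j+1}/\mathbf C$ with $\deg_{K_{j+1}/K_j}D=1$. Put
$$\Delta=\max_{|i|\le N}\deg\sigma^iD.$$
Fix ample classes $L$ on a model of $K_{j+1}$ and $H$ on a model of $K_j$, with $H$ very ample. Let $r$ be the transcendence degree of $K_{j+1}/K_j$, and let $b$ be that of $K_j/\mathbf C$.

Fix $|i|\le N/2$ and put $E=\sigma^iD+L$. By flattening [RG], we may represent $E$ on a flat projective family $\pi$ over a smooth model of $K_j$. Define
$$\Theta=\pi_*(E^{r+1}).$$
Flat base change shows that $\Theta$ is a nef class of $K_j/\mathbf C$, and that
$$\Theta\cdot D_1\cdots D_{b-1}=E^{r+1}\cdot D_1\cdots D_{b-1}$$
for all classes $D_1,\dots,D_{b-1}$ of $K_j/\mathbf C$.

We first bound the relative degree of $\Theta$ from below. In the expansion of $E^{r+1}$, keep only the term $\sigma^iD\cdot L^r$. Lemma 1.1, applied over $K_{j-1}$, gives
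$$\deg_{K_j/K_{j-1}}\Theta\ge c\deg_{K_{j+1}/K_{j-1}}\sigma^iD.\tag{5.1}$$

Next we bound the growth of $\Theta$. Put $E'=\sigma^lE$. Since $K_{j+1}/K_j$ has an invariant polarization, the degree of $E'$ on its generic fiber is bounded independently of $D$, $i$ and $l$.

We compute on the inverse image of a general complete intersection curve of class $H^{b-1}$. This is an irreducible variety of dimension $r+1$. On it, $H^2=0$, the numbers $L^{r+1}$ and $L^rH$ are fixed and positive, and $E'L^{r-1}H\le C$. Put $u=E'L^r$ and $\beta=L+uH$. Then $\beta^{r+1}$ is comparable to $1+u$, and $E'\beta^r\le Cu$. By (1.1), $E'\le C\beta$, so $(E')^{r+1}\le C(1+u)$. Since $u\le C\deg E'$, Proposition 1.3 now gives
$$\deg\sigma^l\Theta\le C(\Delta+1+|l|^j),\qquad|l|\le N/2.\tag{5.2}$$

Let $N_1=\lfloor\theta N\rfloor$, where $0<\theta\le1/2$ will be fixed below. Apply the inductive hypothesis to $\Theta$, with $N_1$ in place of $N$. By (5.1) and (5.2), for large $N$,
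$$\deg_{K_{j+1}/K_{j-1}}\sigma^iD\le C(\Delta N_1^{1-j}+N_1),\qquad|i|\le N/2,$$
where $C$ does not depend on $\theta$.

The fields $K_{j-1}\subset K_j\subset K_{j+1}$ satisfy (2.1). By Theorem 4.1, the left side is at least $cN$ for some such $i$. Choose $\theta$ so that $CN_1\le cN/2$. It follows that $\Delta\ge c'N^j$. QED

For a nonconstant rational function $\phi$, let $\deg\phi$ denote the degree of its polar divisor. This is $\deg M(1,\phi)$.

**Theorem 5.2.** *If $\phi\in K_j\setminus K_{j-1}$, then there are $c,C>0$ such that*
$$c\,n^{j-1}\le\max_{1\le i\le n}\deg(\phi\circ f^i)\le C\,n^{j-1}\qquad(n\ge1).$$
*If $f$ is linearizable of depth $m$, then*
$$c\,n^{m-1}\le\max_{1\le i\le n}\deg f^i\le C\,n^{m-1}\qquad(n\ge1).$$

*Proof.* The upper bounds follow from Proposition 1.3 and Lemma 1.1.

Since $K_{j-1}$ is algebraically closed in $K_j$, the class $M(1,\phi)$ has positive degree on $K_j/K_{j-1}$. Measured with an invariant polarization, this degree is unchanged by $\sigma$. Apply Theorem 5.1 to $D=\sigma^{N+1}M(1,\phi)$, with $N=\lfloor(n-1)/2\rfloor$. This proves the first lower bound for large $n$, and the remaining values of $n$ are absorbed in $c$.

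For the second, take $j=m$ and $D=\sigma^{N+1}L$. QED

**Corollary 5.3.** *Let $f$ be linearizable. Then $\inf\{\ell\ge0:\deg f^n=O(n^\ell)\}$ is an integer between $0$ and $d-1$. If $s\ge1$ is an integer and $\deg f^n=o(n^s)$, then $\deg f^n=O(n^{s-1})$, and $f$ can be solved by a cascade of at most $s$ linear equations.*

In particular, a linearizable map with $\deg f^n=o(n)$ is conjugate to a projective linear automorphism of a projective variety. If $\deg f^n=o(n^2)$, it is conjugate to a single projective linear recurrence driven by such an automorphism.

## §6. Examples

**Example 6.1.** Let $f$ be a triangular birational map of $\mathbf C^d$. Each coordinate $f_j$ is a Möbius transformation in $x_j$, so the span of $1$ and $x_j$ is a system over $\mathbf C(x_1,\dots,x_{j-1})$. Hence (0.1) holds for some $m\le d$.

The depth need not be visible in the formula. For
$$f(x,y,z)=(x+1,\ xy,\ z+y^2),$$
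the span of $1,y,y^2,z$ is a system over $\mathbf C(x)$. The depth is 2 and the growth is linear.

Now replace $y^2$ by $1/(y-1)$. Then $z\circ f^n$ has a pole along each of the hypersurfaces
$$x(x+1)\cdots(x+i-1)\,y=1,\qquad0\le i<n.$$
The growth is quadratic and the depth is 3.

**Example 6.2.** Consider
$$f(x,y_1,\dots,y_{d-1})=(x+1,\ xy_1,\ y_1y_2,\ \dots,\ y_{d-2}y_{d-1}).$$
By induction, $y_j\circ f^n$ is a polynomial of degree $\sum_{s=0}^j\binom ns$. Thus $y_j\in K_{j+1}\setminus K_j$, and $f$ has depth $d$. Products of such maps with identity maps show that every exponent allowed by Corollary 5.3 occurs.

**Example 6.3.** Let $g$ be linearizable of depth $m$, and let $A$ be an invertible matrix of rational functions. The map
$$f(x,y)=(g(x),A(x)y),$$
with $y$ in projective space, is linearizable. Its depth is $m$ or $m+1$. Therefore the running maximum of its degrees is comparable to exactly one of $n^{m-1}$ and $n^m$, however much cancellation occurs in the products $A(g^{n-1}x)\cdots A(x)$.

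The choice $g(q,x)=(q,qx)$ gives linear $q$-difference equations, and the growth is then linear or quadratic. This is the analogue, for a generic starting point $x$, of the quadratic growth law found in [G].

## References

[AX] M. Abboud and J. Xie, Dynamical degrees of twisted rational maps, arXiv:2608.09275.

[BK] E. Bedford and K. Kim, On the degree growth of birational mappings in higher dimension, J. Geom. Anal. 14 (2004), 567–596.

[BDJK] J. Bell, J. Diller, M. Jonsson and H. Krieger, Birational maps with transcendental dynamical degree, Proc. London Math. Soc. 128 (2024).

[BV] M. Bellon and C.-M. Viallet, Algebraic entropy, Comm. Math. Phys. 204 (1999), 425–437.

[BFJ] S. Boucksom, C. Favre and M. Jonsson, Valuations and plurisubharmonic singularities, Publ. RIMS 44 (2008), 449–494.

[CX] S. Cantat and J. Xie, On degrees of birational mappings, Math. Res. Lett. 27 (2020), 319–337.

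[CH] Z. Chatzidakis and E. Hrushovski, Difference fields and descent in algebraic dynamics I, J. Inst. Math. Jussieu 7 (2008), 653–686.

[D] J. Déserti, Degree growth of polynomial automorphisms and birational maps: some examples, Eur. J. Math. 4 (2018), 200–211.

[DF] J. Diller and C. Favre, Dynamics of bimeromorphic maps of surfaces, Amer. J. Math. 123 (2001), 1135–1169.

[G] S. Garoufalidis, The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial, Electron. J. Combin. 18 (2011).

[GHS] T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003), 57–67.

[H] F. Hu, Degree growth of rational and meromorphic self-maps, arXiv:2610.18094.

[Ke] K. Kedlaya, *$p$-adic Differential Equations*, Cambridge University Press, 2010.

[K1] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[K2] J. Kollár, *Lectures on Resolution of Singularities*, Princeton University Press, 2007.

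[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.

[Li] J.-L. Lin, Algebraic stability and degree growth of monomial maps, Math. Z. 271 (2012), 293–311.

[MM] Y. Miyaoka and S. Mori, A numerical criterion for uniruledness, Ann. of Math. 124 (1986), 65–69.

[RGLO] A. Ramani, B. Grammaticos, S. Lafortune and Y. Ohta, Linearizable mappings and the low-growth criterion, J. Phys. A 33 (2000), L287–L292.

[RG] M. Raynaud and L. Gruson, Critères de platitude et de projectivité, Invent. Math. 13 (1971), 1–89.

[S] J. Silverman, Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space, Ergodic Theory Dynam. Systems 34 (2014), 647–678.

[U] C. Urech, Remarks on the degree growth of birational transformations, Math. Res. Lett. 25 (2018), 291–308.
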